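# A short proof of the characterization of attainable concordance signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of the theorem of McNeil, Nešlehová and Smith that every copula shares its concordance signature with exactly one mixture of extremal copulas, whose weights are the unique solution of a square linear system. The signature of a mixture is found by noting that, of two independent observations, the one farther from the centre of the cube determines every sign in their difference. The linear system is shown to be nonsingular by a single cancellation. No integration of copulas, inclusion–exclusion recursion or perturbation of weights is required.

## 1 Introduction

Risk models are often assembled from rank correlations that have been estimated separately or supplied by experts. Before such values can be used, one must know whether some joint distribution has all of them at once.

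The answer depends on the measure of association. Huber and Marić (2019) treated correlations of symmetric Bernoulli variables and Hofert and Koike (2019) treated Blomqvist's beta; both problems lead to the cut polytope. McNeil, Nešlehová and Smith (2022), abbreviated MNS below, settled the problem for Kendall's tau and all its multivariate versions simultaneously. Their main result, Theorem 1, states that the concordance probabilities of any copula are those of a unique mixture of the extremal copulas studied by Tiit (1996). These mixtures have since been investigated by Mutti and Semeraro (2026), and Hansen (2026) relies on MNS in his study of the volume of the set of Kendall matrices. We know of no proof of the full theorem other than the original one.

That proof uses four auxiliary propositions. The first represents mixtures by Bernoulli vectors. The second shows, by an inclusion–exclusion recursion, that a radially symmetric Bernoulli law is determined by its joint probabilities of even order. The third computes the signature of a mixture by integrating extremal copulas against one another and then passing to margins. The fourth deduces uniqueness of the weights, and obtains linear independence from uniqueness by a perturbation argument.

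In this paper we replace that chain by two independent observations, each proved in one paragraph. The first shows directly that the signature of a mixture is linear in its weights. The second shows that the resulting matrix is invertible; by working with its rows rather than its columns, we never have to consider sets of odd size. Together they give the theorem at full strength, and no result of MNS is assumed.

All the statements below are due to MNS, and our contribution lies in the proofs of Propositions 1 and 2. We retain their choice of weights, and (3) is their stochastic representation in centred coordinates. The tools are classical. That a sum takes the sign of its term of larger modulus is familiar from the Walsh-average form of Wilcoxon's signed-rank statistic. Summing against products of signs is standard in Fourier analysis on the cube (O'Donnell, 2014), and Marchetti and Wermuth (2016) parametrize radially symmetric binary laws by interactions of even order. Proposition 2 can also be read as a statement about cut functions of hypergraphs, for which see Yamaguchi (2014). To our recollection it goes back in that form to Grishukhin (1989), whose proof we have not consulted.

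## 2 Concordance signatures

Fix $d\ge2$, and put $\mathcal D=\{1,\dots,d\}$ and $N=2^{d-1}$. Let $\mathcal E(\mathcal D)$ be the family of subsets of $\mathcal D$ of even size, including $\emptyset$. It has $N$ members.

For $I\subseteq\mathcal D$ and a vector $\boldsymbol x\in\mathbb R^d$ with no zero coordinate, define

$$
a_I(\boldsymbol x)=\begin{cases}1&\text{if the } x_i,\ i\in I,\text{ all have the same sign,}\\ 0&\text{otherwise,}\end{cases}
$$

so that $a_\emptyset\equiv1$. With signs taken componentwise, we have

$$
a_I(c\boldsymbol x)=a_I(\boldsymbol x)=a_I(\operatorname{sign}\boldsymbol x),\qquad c\neq0. \tag{1}
$$

Let $\boldsymbol U$ and $\boldsymbol U'$ be independent random vectors whose common distribution function is a copula $C$. The concordance probability $\kappa_I(C)$ is the probability that $U_i\le U_i'$ for all $i\in I$ or $U_i'\le U_i$ for all $i\in I$. Since the margins are continuous, $\boldsymbol U-\boldsymbol U'$ almost surely has no zero coordinate, and so

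$$
\kappa_I(C)=\mathbb E\,a_I(\boldsymbol U-\boldsymbol U'). \tag{2}
$$

**Definition 1.** The *even concordance signature* of $C$ is $\boldsymbol\kappa(C)=(\kappa_I(C):I\in\mathcal E(\mathcal D))$.

## 3 Extremal mixture copulas

Let $\boldsymbol v^{(1)},\dots,\boldsymbol v^{(N)}$ be the vectors in $\{-1,1\}^d$ with first coordinate $1$. Every point of $\{-1,1\}^d$ equals $\pm\boldsymbol v^{(k)}$ for exactly one $k$.

Let $T$ be uniform on $[-1,1]$ and let $\boldsymbol 1=(1,\dots,1)$. The $k$th *extremal copula* $C^{(k)}$ is the distribution function of $(\boldsymbol 1+T\boldsymbol v^{(k)})/2$, which is uniformly distributed on a main diagonal of $[0,1]^d$.

**Definition 2.** The *extremal mixture copula* with weights $w_1,\dots,w_N$, assumed non-negative and of sum one, is $\sum_{k=1}^N w_kC^{(k)}$.

This mixture is the distribution function of

$$
\tfrac12(\boldsymbol 1+T\boldsymbol V),\qquad \boldsymbol V\text{ independent of }T,\quad \mathbb P(\boldsymbol V=\boldsymbol v^{(k)})=w_k, \tag{3}
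$$

as one sees by conditioning on $\boldsymbol V$. We write

$$
a_{I,k}=a_I(\boldsymbol v^{(k)}),\qquad \boldsymbol a_k=(a_{I,k}:I\in\mathcal E(\mathcal D)),
$$

and let $A_d$ be the $N\times N$ matrix with columns $\boldsymbol a_1,\dots,\boldsymbol a_N$. These are the same objects as in MNS, whose binary vectors $\boldsymbol s_k$ correspond to $(\boldsymbol 1-\boldsymbol v^{(k)})/2$.

## 4 Characterization of concordance signatures

We begin with the signature of a mixture.

**Proposition 1.** *If $C^*=\sum_k w_kC^{(k)}$ is an extremal mixture copula, then $\kappa_I(C^*)=\sum_k w_ka_{I,k}$ for every $I\subseteq\mathcal D$.*

*Proof.* Take independent copies $(T,\boldsymbol V)$ and $(T',\boldsymbol V')$ of the pair in (3). All coordinates of $\boldsymbol V$ and $\boldsymbol V'$ are $\pm1$. Hence $T\boldsymbol V-T'\boldsymbol V'$ has the same signs as $T\boldsymbol V$ when $|T|>|T'|$, and the same signs as $-T'\boldsymbol V'$ when $|T|<|T'|$. Each of these two events has probability $1/2$ and is independent of $(\boldsymbol V,\boldsymbol V')$. By (1) and (2),

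$$
\kappa_I(C^*)=\mathbb E\,a_I(T\boldsymbol V-T'\boldsymbol V')=\tfrac12\,\mathbb E\,a_I(\boldsymbol V)+\tfrac12\,\mathbb E\,a_I(\boldsymbol V')=\sum_kw_ka_{I,k}.\qquad\square
$$

The second ingredient involves no probability.

**Proposition 2.** *The matrix $A_d$ is invertible.*

*Proof.* The matrix is square, so it suffices to show that its rows are linearly independent. Suppose that

$$
\sum_{I\in\mathcal E(\mathcal D)}c_I\,a_I(\boldsymbol x)=0 \tag{4}
$$

for $\boldsymbol x=\boldsymbol v^{(1)},\dots,\boldsymbol v^{(N)}$, with the $c_I$ not all zero. By (1), equation (4) holds for all $\boldsymbol x\in\{-1,1\}^d$. Choose a set $J$ of largest size with $c_J\ne0$, multiply (4) by $\prod_{j\in J}x_j$, and sum over $\{-1,1\}^d$. Any other set $I$ with $c_I\ne0$ omits some $j\in J$. Changing the sign of this $x_j$ negates the product and leaves $a_I(\boldsymbol x)$ unchanged, so $I$ contributes zero. For $I=J$, the product equals $1$ whenever $a_J(\boldsymbol x)=1$, because $|J|$ is even. We are left with $c_J\sum_{\boldsymbol x}a_J(\boldsymbol x)=0$, which is impossible since $a_J\ge0$ and $a_J(\boldsymbol 1)=1$. $\square$

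The main result now follows.

**Theorem 1** (MNS, Theorem 1). *For every $d$-dimensional copula $C$, exactly one extremal mixture copula $C^*=\sum_kw_kC^{(k)}$ satisfies $\boldsymbol\kappa(C^*)=\boldsymbol\kappa(C)$. Its weights, non-negative and of sum one, form the only solution in $\mathbb R^N$ of the $N$ linear equations*

$$
\boldsymbol\kappa(C)=\sum_{k=1}^Nw_k\boldsymbol a_k. \tag{5}
$$

*Proof.* With $\boldsymbol U$ and $\boldsymbol U'$ as in (2), put

$$
w_k=\mathbb P\big(\operatorname{sign}(\boldsymbol U-\boldsymbol U')\in\{\boldsymbol v^{(k)},-\boldsymbol v^{(k)}\}\big).
$$

These numbers are non-negative and sum to one. By (1) and (2), $\kappa_I(C)=\sum_kw_ka_{I,k}$ for every $I\subseteq\mathcal D$, so they solve (5). By Proposition 2, there is no other real solution. By Proposition 1, an extremal mixture has even signature $\boldsymbol\kappa(C)$ if and only if its weights solve (5). $\square$

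**Remark 1.** The proof gives $\kappa_I(C^*)=\kappa_I(C)$ for sets of odd size as well. The even signature therefore determines all concordance probabilities. Moreover, since every choice of weights occurs in Proposition 1, the attainable even signatures form exactly the simplex with vertices $\boldsymbol a_1,\dots,\boldsymbol a_N$.

## 5 Application to Kendall rank correlation matrices

The Kendall matrix of a copula $C$ has unit diagonal and off-diagonal entries $2\kappa_{\{i,j\}}(C)-1$. Its characterization by MNS, which confirmed a conjecture of Hofert and Koike (2019), is now immediate.

**Corollary 1** (MNS, Theorem 3). *The Kendall matrices of $d$-dimensional copulas form the cut polytope, that is, the convex hull of the matrices $\boldsymbol v^{(k)}\boldsymbol v^{(k)\top}$, $k=1,\dots,N$.*

*Proof.* For $\boldsymbol x\in\{-1,1\}^d$ and $i\neq j$ we have $2a_{\{i,j\}}(\boldsymbol x)-1=x_ix_j$. A copula satisfying (5) therefore has Kendall matrix $\sum_kw_k\boldsymbol v^{(k)}\boldsymbol v^{(k)\top}$. Every copula satisfies (5) for some probability vector $(w_1,\dots,w_N)$ by Theorem 1, and every probability vector arises by Proposition 1. $\square$
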